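\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\vlo}{\underline{v}}
\newcommand{\vhi}{\overline{v}}

\title{A Short Proof of Equilibrium Existence\\ in Competitive Market Making}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onger and Foscari recently introduced a game in which \(N \ge 2\) market makers post bid and ask quotes to an informed trader who must either buy or sell. Their main theorem states that the game has a pure-strategy Nash equilibrium, located at the lowest zero-profit mid-price that admits no profitable bid raise. We prove this theorem in full by taking a single infimum. The proof invokes no fixed-point theorem, does not need the zero-profit quotes to be continuous, and handles one-sided and two-sided deviations together. It also gives a formula for the lowest equilibrium mid-price, and it extends the theorem to every value distribution on \([0,1]\), including those with atoms.
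\end{abstract}


\section{Introduction}\label{sec:intro}

In Bertrand competition under adverse selection, several prices may break even. The natural equilibrium candidate is then the most aggressive of them, since no rival can undercut it at a profit. Market makers, however, compete on two sides at once, and a quote on one side changes who trades on the other.

This coupling is at the center of the model of \citet{OF26}, in which a trader buys if the asset value exceeds the mid-price and sells if it falls short. The mid-prices at which both sides break even are the fixed points of a monotone map. Undercutting the ask is unprofitable at the lowest fixed point, and raising the bid is unprofitable at the highest, but an equilibrium must resist both deviations. Onger and Foscari prove that some fixed point does: the lowest one among those that resist bid raises.

We reach the same point more directly. Resistance to bid raises can be written as a family of inequalities that makes sense at every real number, whether or not it is a fixed point. We take the smallest real number that satisfies them. Its minimality yields both the fixed-point equation and resistance to undercuts.

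\paragraph{Contributions.}
The model and the statements of Theorems~\ref{thm:main}, \ref{thm:dual} and~\ref{thm:structure} are due to \citet{OF26}. This note adds the following.
\begin{itemize}
\item \textbf{A Short Existence Proof (Section~\ref{sec:equilibrium}):} We derive their existence theorem, including the location of the equilibrium, from one elementary lemma on nondecreasing functions. The whole argument consists of Lemma~\ref{lem:cut} and the proof of Theorem~\ref{thm:main}.
\item \textbf{Arbitrary Distributions (Section~\ref{subsec:atoms}):} The same proof removes the assumption that the asset value is continuously distributed.
\end{itemize}
Their results on volatility and on learning are separate, and we do not revisit them.

\subsection{Technical Challenges}

Any existence proof has to overcome two obstacles.
\begin{itemize}
\item \textbf{Selecting a Fixed Point:} Some fixed points are not equilibria, as an example in Section~\ref{subsec:atoms} shows. The original proof therefore searches within the fixed-point set. It uses the compactness of this set, a lemma on its extreme points, a lemma that transfers deviations between fixed points, and a three-case contradiction at an auxiliary fixed point, with repeated appeals to the Knaster--Tarski theorem. We minimize over a larger set and need none of these steps.
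\item \textbf{Two-Sided Deviations:} A maker can move both quotes. The original proof has a further lemma reducing such deviations to one-sided ones. We show directly that, after any deviation, neither side of the book has a positive margin.
\end{itemize}

\subsection{Related Work}

The argument draws on three sources.

\paragraph{Competitive Market Making.}
The proof of \citet{OF26} is the only earlier one known to us, and we owe two ingredients to it. The inequality in~\eqref{eq:P} is the negation of their criterion for a profitable bid raise. The monotone comparisons in Lemma~\ref{lem:cut} have counterparts in their contagion lemma and in the second case of their main proof. What is new here is to minimize over all solutions of the inequality, without first imposing the fixed-point equation. We assume none of their results.

\paragraph{Price Competition and Adverse Selection.}
Zero-profit quotes given by conditional expectations are those of \citet{GM85}; see \citet{KR12} for their existence and uniqueness in a model whose two sides can be solved separately. The idea that price competition selects an extreme break-even price is classical in one-sided markets \citep[see][]{Wilson80}; a textbook account is in \citet[Section~13.B]{MWG95}.

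\paragraph{Monotone Fixed Points.}
Obtaining a fixed point as the infimum of the solutions of an inequality is the device behind the theorem of \citet{Tarski55}, and \citet{MR94} use it on the real line to compare equilibria. Lemma~\ref{lem:cut} is a two-variable form of this device, similar in spirit to the nested least and greatest fixed points of the \(\mu\)-calculus \citep{AN01}. We prove it from scratch.


\section{Model}\label{sec:model}

We recall the game of \citet{OF26}. The asset value \(V\) takes values in \([0,1]\) and has a continuous distribution function. Let \(\vlo\) and \(\vhi\) be the least and greatest points of its support. Each of \(N \ge 2\) makers chooses a bid and an ask, \(s_i = (b_i,a_i)\) with \(0 \le b_i \le a_i \le 1\). A profile \(\bs = (s_1,\dots,s_N)\) determines the best bid, the best ask and the mid-price:
\[
B := \max_i b_i, \qquad A := \min_i a_i, \qquad z := \frac{A+B}{2}.
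\]
A trader who knows \(V\) buys one unit at \(A\) if \(V > z\), sells one unit at \(B\) if \(V < z\), and tosses a fair coin if \(V = z\). After a buy order, the makers quoting \(A\) share \(A - V\) equally. After a sell order, those quoting \(B\) share \(V - B\) equally. The other makers receive zero. Note that an ask of \(1\) or a bid of \(0\) can never lose money.

\paragraph{Expected Payoffs.}
For \(m \in \R\), the \emph{zero-profit quotes} are
\[
a(m) := \E[V \mid V > m], \qquad b(m) := \E[V \mid V < m],
\]
where \(a(m) := \vhi\) or \(b(m) := \vlo\) if the respective event has probability zero. If \(\lambda_i, \mu_i \in [0,1]\) are the shares of maker \(i\) in the best ask and the best bid, its expected payoff is
\begin{equation}\label{eq:payoff}
u_i(\bs) = \lambda_i \, \Prob(V > z) \bigl(A - a(z)\bigr) + \mu_i \, \Prob(V < z) \bigl(b(z) - B\bigr).
\end{equation}


\section{Equilibrium Concept}\label{sec:equilibrium}

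We first set up the notions needed to state the existence theorem. We then prove it and deduce its two companion results.

\begin{definition}[Pure-Strategy Nash Equilibrium]
A unilateral change of quotes is \emph{profitable} if it strictly increases the expected payoff of the maker who makes it. A \emph{pure-strategy Nash equilibrium} (PSNE) is a profile at which no such change exists.
\end{definition}

\begin{observation}\label{obs:monotone}
The functions \(a, b : \R \to [\vlo,\vhi]\) are nondecreasing. Indeed, for \(y < x < \vhi\), the number \(a(y)\) is an average of \(a(x)\) and of values in \((y,x]\), none of which exceeds \(a(x)\). For \(x \ge \vhi\), the value \(a(x) = \vhi\) is the largest possible. The argument for \(b\) is symmetric. Moreover, the definitions give \(b(m) \le m \le a(m)\) for \(m \in [\vlo,\vhi]\).
\end{observation}

\begin{definition}[Zero-Profit Profiles]
Let \(\cF \subseteq [\vlo,\vhi]\) be the set of fixed points of the \emph{midpoint operator} \(H(m) := (a(m)+b(m))/2\). For \(m \in \cF\), let \(\bs(m)\) be the profile in which everyone quotes \((b(m),a(m))\). A \emph{bid raise} at \(m\) is a deviation from \(\bs(m)\) to \((\widetilde b, 1)\) with \(\widetilde b > b(m)\). An \emph{ask undercut} is a deviation to \((0,\widetilde a)\) with \(\widetilde a < a(m)\).\footnote{The quotes \(1\) and \(0\) represent withdrawal from one side. Every ask above \(a(m)\) gives the same payoff, and \(1\) is such an ask: \(2m \le \vhi + \E[V] < 2\vhi\), so \(m < \vhi\) and \(a(m) < \vhi\). Symmetrically, \(b(m) > 0\).}
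\end{definition}

The profile \(\bs(m)\) is feasible by Observation~\ref{obs:monotone}. Its mid-price is \(m\), so every maker earns zero by~\eqref{eq:payoff}. The next lemma produces the right \(m\), without assuming that \(\cF\) is nonempty.

\begin{lemma}\label{lem:cut}
Let \(a, b : \R \to [0,1]\) be nondecreasing. Then the set
\begin{equation}\label{eq:P}
\cP := \{\, y \in \R \mid a(y) + b(x) \le 2x \text{ for all } x \ge y \,\}
\end{equation}
has a least element \(c\), and
\begin{align}
a(c) + b(x) &\le 2x \qquad \text{for all } x \ge c, \label{eq:up}\\
a(y) + b(c) &\ge 2y \qquad \text{for all } y \le c. \label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Since \(1 \in \cP \subseteq [0,\infty)\), the number \(c := \inf \cP\) is finite. Given \(x > c\), choose \(y \in \cP\) with \(c \le y \le x\). Then
\[
a(c) + b(c) \le a(c) + b(x) \le a(y) + b(x) \le 2x.
\]
This proves~\eqref{eq:up} for \(x > c\), and letting \(x \downarrow c\) in the outer terms proves it for \(x = c\). Thus \(c \in \cP\).

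Given \(y < c\), we have \(y \notin \cP\), so \(a(y) + b(x) > 2x\) for some \(x \ge y\). As \(a(y) \le a(c)\), inequality~\eqref{eq:up} forces \(x < c\). Hence
\[
a(c) + b(c) \ge a(y) + b(c) \ge a(y) + b(x) > 2x \ge 2y.
\]
This proves~\eqref{eq:down} for \(y < c\), and letting \(y \uparrow c\) in the outer terms proves it for \(y = c\).
\end{proof}

Applied to the zero-profit quotes, these two inequalities rule out every deviation.

\begin{theorem}[Existence of a Pure-Strategy Nash Equilibrium]\label{thm:main}
Let \(\cF_B\) be the set of \(m \in \cF\) at which no bid raise is profitable, and let \(m^- := \inf \cF_B\). Then \(\cF_B\) is nonempty, it contains \(m^-\), and \(\bs(m^-)\) is a PSNE.
\end{theorem}

\begin{proof}
Let \(c = \min \cP\) be given by Lemma~\ref{lem:cut}. Taking \(x = y = c\) in~\eqref{eq:up} and~\eqref{eq:down} shows that \(c \in \cF\).

Let one maker deviate from \(\bs(c)\) in any way. Since \(N \ge 2\), some rival still quotes \((b(c),a(c))\), so the new best quotes satisfy \(A \le a(c)\) and \(B \ge b(c)\). Write \(z = (A+B)/2\). By monotonicity, \eqref{eq:up} and~\eqref{eq:down},
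\begin{align*}
z \ge c &\implies A \le a(c) \le a(z) \quad\text{and}\quad B = 2z - A \ge 2z - a(c) \ge b(z),\\
z \le c &\implies B \ge b(c) \ge b(z) \quad\text{and}\quad A = 2z - B \le 2z - b(c) \le a(z).
\end{align*}
Either way, both terms of~\eqref{eq:payoff} are at most zero. So \(\bs(c)\) is a PSNE, and in particular \(c \in \cF_B\).

To conclude that \(c = m^-\), it suffices to check that \(\cF_B \subseteq \cP\). Let \(m \in \cF \setminus \cP\). Then \(a(m) + b(x) > 2x\) for some \(x \ge m\), and \(x \ne m\) because \(m \in \cF\). The bid \(\widetilde b := 2x - a(m)\) therefore satisfies \(b(m) < \widetilde b < b(x)\). The bid raise \((\widetilde b,1)\) moves the mid-price to \(x > m \ge \vlo\) and earns at least \(\Prob(V < x)\,(b(x) - \widetilde b) > 0\). Hence \(m \notin \cF_B\).
\end{proof}

This completes the proof of the main theorem. It also yields a formula that does not refer to fixed points:
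\begin{equation}\label{eq:formula}
m^- = \min \{\, y \in \R \mid a(y) + b(x) \le 2x \text{ for all } x \ge y \,\}.
\end{equation}
The dual statement follows by reflection.

\begin{theorem}[Dual Existence]\label{thm:dual}
Let \(\cF_A\) be the set of \(m \in \cF\) at which no ask undercut is profitable, and let \(m^+ := \sup \cF_A\). Then \(\cF_A\) is nonempty, it contains \(m^+\), and \(\bs(m^+)\) is a PSNE.
\end{theorem}

\begin{proof}
Replace \(V\) by \(1-V\) and each pair \((b_i,a_i)\) by \((1-a_i,1-b_i)\). This preserves payoffs, sends the zero-profit profile at \(m\) to the one at \(1-m\), and exchanges ask undercuts with bid raises. Now apply Theorem~\ref{thm:main} to \(1-V\).
\end{proof}

These two equilibria are extremal among all equilibria, symmetric or not. This fact plays no role in the existence proof; we prove it in Appendix~\ref{app:proofs} for completeness.

\begin{theorem}[Structure of Equilibria]\label{thm:structure}
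The mid-price of every PSNE lies in \(\cF_A \cap \cF_B\). Consequently, \(m^-\) is the lowest equilibrium mid-price and \(m^+\) is the highest.
\end{theorem}

\subsection{Value Distributions with Atoms}\label{subsec:atoms}

Now let \(V\) have any distribution on \([0,1]\). The trader's coin toss then matters, and \(H\) can be discontinuous. At mid-price \(m\), a trader who sees the value \(v\) buys with probability \(p_m(v) := \mathbb{I}_{\{v > m\}} + \frac12 \mathbb{I}_{\{v = m\}}\). The zero-profit quotes become
\[
a(m) := \frac{\E[V p_m(V)]}{\E[p_m(V)]}, \qquad b(m) := \frac{\E[V(1-p_m(V))]}{\E[1-p_m(V)]},
\]
again with the values \(\vhi\) and \(\vlo\), respectively, when a denominator vanishes.

\begin{corollary}[Existence for Arbitrary Distributions]
With these quotes, Theorems~\ref{thm:main} and~\ref{thm:dual} and formula~\eqref{eq:formula} hold for every distribution on \([0,1]\).
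\end{corollary}

\begin{proof}
Identity~\eqref{eq:payoff} holds with \(\E[p_z(V)]\) and \(\E[1-p_z(V)]\) in place of the two probabilities, and the latter is positive for \(z > \vlo\). Observation~\ref{obs:monotone} also remains true. For \(y < x\), the weight \(p_y - p_x\) is nonnegative and vanishes above \(x\), while \(p_x\) vanishes below \(x\). So either \(a(x) = \vhi\), or \(a(y)\) is an average of \(a(x) \ge x\) and of values at most \(x\). In both cases \(a(y) \le a(x)\). The argument for \(b\) is symmetric, and \(b(m) \le m \le a(m)\) on \([\vlo,\vhi]\) by definition. The two proofs use nothing else about \(V\).
\end{proof}

\paragraph{An Example.}
Let \(V\) be uniform on \(\{0, \frac25, 1\}\). Then \(H = \frac{7}{20}\) on \((0,\frac25)\) and \(H = \frac35\) on \((\frac25,1)\), while at the three atoms \(H\) equals \(\frac{7}{25}\), \(\frac{7}{15}\) and \(\frac{17}{25}\). Thus \(\cF = \{\frac{7}{20}, \frac35\}\). The lower fixed point has quotes \((0,\frac{7}{10})\) and is not an equilibrium: a bid of \(\frac{3}{20}\) moves the mid-price to \(\frac{17}{40}\) and earns \(\frac23(\frac15 - \frac{3}{20}) = \frac{1}{30}\). Hence \(m^- = \frac35\), with quotes \((\frac15,1)\). This shows why~\eqref{eq:P} ranges over all \(x \ge y\). Keeping only \(x = y\) would give Tarski's formula for the least fixed point of \(H\), which here is \(\frac{7}{20}\).


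\section{Conclusion and Future Work}\label{sec:conclusion}

Existence of equilibrium in this game rests on the monotonicity of the two zero-profit quotes. The least number satisfying the inequalities that exclude bid raises also satisfies those that exclude undercuts, and it is the lowest equilibrium mid-price.

The learning guarantee of \citet{OF26} requires a positive continuous density and the bound \(a' + b' \le 2\), and they ask whether these conditions can be weakened. Since~\eqref{eq:formula} involves no smoothness, a version of it on a price grid may be useful for that question, which we leave open.


\appendix
\section{Appendix: Omitted Proofs}\label{app:proofs}

Here \(V\) has a continuous distribution function, as in Section~\ref{sec:model}. The proof below spells out the zero-profit and out-of-support arguments outlined by \citet{OF26}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
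For \(B', A' \in [0,1]\), the total profits on the two sides of the book are
\[
\Pi^{\mathrm{ask}}(B',A') := \E\bigl[(A'-V)\,\mathbb{I}_{\{2V > A'+B'\}}\bigr], \qquad
\Pi^{\mathrm{bid}}(B',A') := \E\bigl[(V-B')\,\mathbb{I}_{\{2V < A'+B'\}}\bigr].
\]
Both functions are continuous because \(V\) has no atoms. Fix a PSNE \(\bs\) with best quotes \(B, A\) and mid-price \(z\). The makers' total payoff is
\[
T := \sum_i u_i(\bs) = \Pi^{\mathrm{ask}}(B,A) + \Pi^{\mathrm{bid}}(B,A) = \frac{A-B}{2} - \E|V - z|.
\]

We first show that every maker earns zero. Since \((0,1)\) never loses, \(u_i(\bs) \ge 0\) for all \(i\). Hence \(T \ge 0\), and so \(A > B\). For small \(\varepsilon > 0\), any maker can quote \((B+\varepsilon, A-\varepsilon)\), receive all orders at the same mid-price, and earn \(T - \varepsilon\). Thus \(u_i(\bs) \ge T\) for all \(i\). Summing gives \(T \ge NT\), so \(T = 0\) and every payoff is zero.

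Next we show that each side breaks even. Choose a maker who quotes \(A\). Any other maker can deviate to \((B',1)\) with \(B' > B\) and earn at least \(\Pi^{\mathrm{bid}}(B',A)\). Together with the symmetric deviation, this gives
\begin{equation}\label{eq:noentry}
\Pi^{\mathrm{bid}}(B',A) \le 0 \ \text{ for } B' \in (B,1], \qquad
\Pi^{\mathrm{ask}}(B,A') \le 0 \ \text{ for } A' \in [0,A).
\end{equation}
Both intervals are nonempty because \(B < A\). By continuity, \(\Pi^{\mathrm{bid}}(B,A)\) and \(\Pi^{\mathrm{ask}}(B,A)\) are at most zero. Their sum is \(T = 0\), so both vanish.

Finally we locate \(z\). If \(z \le \vlo\), then \(B < \vlo\), and \(\Pi^{\mathrm{ask}}(B,A) = 0\) gives \(A = \E[V] > \vlo\). Since \(V > \vlo\) almost surely and \(\Prob(2V < A + \vlo) > 0\), we get \(\Pi^{\mathrm{bid}}(\vlo,A) > 0\), contrary to~\eqref{eq:noentry}. So \(z > \vlo\), and symmetrically \(z < \vhi\). Both sides therefore trade with positive probability, and breaking even means that \(A = a(z) < 1\) and \(B = b(z) > 0\). In particular, \(z \in \cF\). The quantities in~\eqref{eq:noentry} are now exactly the payoffs of the bid raises and ask undercuts at \(z\), so \(z \in \cF_A \cap \cF_B\). It follows that \(m^- \le z \le m^+\), and both bounds are attained by Theorems~\ref{thm:main} and~\ref{thm:dual}.
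\end{proof}

\end{document}
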